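# Optimal Tallying and Complete-State Anonymity for Quantum Voting Based on Phase Flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the phase-flip voting protocol of Aydin and Daskin, a machine replays the ballots of $N$ voters for $K$ candidates as controlled sign flips. Their exact tally takes an expected $2KN^2\ln(2K/\delta)$ replays at error $\delta$, and each run leaves a quantum state that exposes a ballot. We determine the optimal number of replays, including the leading constant. For vanishing error, $(1+o(1))\frac N2\sqrt{K-1}$ replays are necessary and sufficient for the exact tally. This is fewer than one optimal Grover search per voter. If the complete final state vector must depend on the tally alone, the optimum for fixed $K$ is $(1+o(1))N\sqrt{K/2}$. For every $K\ge3$ this is less than the cost of computing and then uncomputing. A variant with a random stopping time has exactly zero leakage in its final state. Identifying a winner with margin $\Delta$ takes $\Theta(1/\Delta+\sqrt{K/\Delta})$ replays at constant error, with no logarithmic factors. All results are analytical.

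***Quantum voting, quantum query complexity, anonymity, transducers***

## 1. Introduction

A tallying procedure should return the correct counts and retain nothing about who voted for whom. Early quantum protocols accumulate the votes in the phase of a shared entangled state [2,3]. Aydin and Daskin [1] use sign flips only: the machine flips the sign of a voter's chosen candidate on that voter's branch of an identity register. Interference then yields a random ballot with probability $1/K$, and the voting stage is replayed until enough samples are collected. They show that order $N^2$ samples are unavoidable for this readout. They also show that their anonymity guarantee fails against an observer of the complete quantum state.

Known quantum algorithms already reduce the number of replays. Exact Grover search [4] reads one ballot with about $\frac\pi4\sqrt K$ replays, which is optimal for a single ballot [5]. Stopping early and restarting lowers the average to about $0.69\sqrt K$ [6]. For $K=2$, van Dam's algorithm [7] reads all ballots with $N/2+O(\sqrt N)$ replays. Any of these methods can erase its workspace by running backwards, at twice the cost. The quantum direct-sum and direct-product theorems of [8,9] determine the cost of many instances up to constant factors. Exact constants for classical algorithms are studied in [10].

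The closest technique is due to Belovs and Yolcu [11]. They show that the adversary bound equals the Las Vegas complexity, which is the total squared amplitude sent to the oracle. Their conversion to an actual number of queries loses a factor $O(1/\delta)$. The construction developed into the theory of transducers [12], which can be optimized using symmetry [13]. Transfer functions, group delay and weighted clock states are used in this setting by Low [14]. Our cells are transducers, and we claim none of these tools as new.

For the winner, Liu et al. [15] obtain $O(\Delta^{-1}\log(1/\delta))$ queries with a fixed number of candidates. Quantum best-arm identification [16] and multidimensional amplitude estimation [17] each give $\tilde O(\sqrt K/\Delta)$ replays in the worst case.

**Contribution:** We give each voter a small cell that delays an incoming amplitude, and we send one pulse through all $N$ cells. The delays add, while the cost of accuracy is paid only once, through the length of the pulse. One type of cell reads the ballot. A second type turns the ballot into an arbitrary phase and keeps no record of it. We prove that both resulting constants are optimal among all quantum procedures. To our knowledge, both upper bounds are new for every $K\ge3$; for $K=2$ the two constants are attained using [7]. We also settle the joint dependence of the winner problem on $K$ and $\Delta$.

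**Table 1.** Numbers of replays. Tally entries in the last two columns are leading terms. Winner entries in those columns are for constant error.

| Task | Ref. [1] | Earlier quantum algorithms | This work (optimal) |
|---|---|---|---|
| Exact tally | $2KN^2\ln\frac{2K}\delta$ | $\approx0.69N\sqrt K$ for large $K$ | $\frac12N\sqrt{K-1}$ |
| Exact tally, anonymous final state | not provided | twice the entry above | $N\sqrt{K/2}$ |
| Winner | $\frac{2K}{\Delta^2}\ln\frac{K-1}\delta$ | $\tilde O(\sqrt K/\Delta)$ | $\Theta(1/\Delta+\sqrt{K/\Delta})$ |

**Organization.** Section 2 fixes the model. Section 3 constructs the cells, Section 4 uses them for tallying, and Section 5 gives examples. Section 6 proves optimality and treats the winner. Section 7 analyzes anonymity, and Section 8 discusses limitations.

## 2. Model and Trust Assumptions

We use the centralized setting of [1]. The machine operates correctly and without noise, and its stored ballots are trusted. There are $N\ge2$ voters and $K\ge2$ candidates. The ballots are $v=(k_1,\dots,k_N)\in\{0,\dots,K-1\}^N$, and the tally is $n(v)=(n_0,\dots,n_{K-1})$. Abstention can be included as an extra candidate.

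Let $Z_k=I-2|k\rangle\langle k|$ on $\mathbb C^K$. A *replay* of the voting stage is the unitary

$$O_v=|0\rangle\langle0|\otimes\sum_j|j\rangle\langle j|\otimes Z_{k_j}+|1\rangle\langle1|\otimes I$$

on the ancilla, identity and candidate registers. Ancilla value $1$ is the reference branch. One run of the protocol of [1] uses one replay.

A procedure with $T$ replays prepares

$$\psi_v=U_TO_v\cdots U_1O_vU_0|0\rangle,$$

where the $U_i$ do not depend on $v$ and may use any workspace. It then performs a projective measurement with a projector $P_n$ for each tally $n$ and one for failure. Intermediate measurements and random choices are deferred, so $\psi_v$ includes everything the procedure generates or discards.

**Definition 1.** Let $0<\delta<1$. A procedure *tallies with error $\delta$* if $\|P_{n(v)}\psi_v\|^2\ge1-\delta$ for all $v$. It is *state-anonymous with error $\delta$* if there are unit vectors $\tau_n=P_n\tau_n$ such that

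$$\|\psi_v-\tau_{n(v)}\|^2\le\delta\quad\text{for all }v.$$

The least numbers of replays for these tasks are $T_{\rm tally}$ and $T_{\rm anon}$.

The second condition implies the first. It also lets anyone who knows the tally simulate the complete final state to trace distance $\sqrt\delta$, even if the procedure is run under the control of another qubit. It is an instance of coherent state generation [18].

Inner products are antilinear in the first argument, $[\cdot]$ denotes an indicator, and all constants in $O(\cdot)$ are absolute.

## 3. Voting through a Chain of Cells

### 3.1 The Cell of One Voter

Fix a finite-dimensional space $\mathcal Y$, unit vectors $z_0,\dots,z_{K-1},\gamma\in\mathcal Y$, and weights $c_k>0$. The cell should output $z_l$ when the ballot is $l$. For parameters $(y,t)\in\mathbb C^K\times\mathbb C$, put

$$a=\sum_ky_k+t,\qquad b=\sum_ky_kz_k+t\gamma,\qquad h_k=a+t-\langle z_k,b+t\gamma\rangle, \tag{1}$$

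and let $\alpha_k=\sqrt{c_k}\,h_k/4$ and $\beta_k=y_k/\sqrt{c_k}$.

**Lemma 1 (Cell).** The rule $V(a,\alpha-\beta)=(b,\alpha+\beta)$ defines an isometry $V:\mathbb C\oplus\mathbb C^K\to\mathcal Y\oplus\mathbb C^K$.

*Proof.* By (1),

$$\|\alpha+\beta\|^2-\|\alpha-\beta\|^2=\operatorname{Re}\sum_k\bar y_kh_k=\operatorname{Re}\bigl[\overline{(a-t)}(a+t)-\langle b-t\gamma,b+t\gamma\rangle\bigr]=|a|^2-\|b\|^2.$$

So the two sides of the rule have equal norms. If $(a,\alpha-\beta)=0$, then also $\alpha+\beta=0$, which gives $y=0$ and $t=0$. Hence $(y,t)\mapsto(a,\alpha-\beta)$ is a linear bijection of $\mathbb C^{K+1}$, and $V$ is well defined. ∎

We call $\mathbb C^K$ the memory of the cell. At time $m$, a replay applies $Z_l$ to the memory $x_{m-1}$. Then $V$ mixes the memory with an incoming amplitude $a_m$:

$$(b_m,x_m)=V(a_m,Z_lx_{m-1}),\qquad x_{-1}=0.$$

Write $\hat a(u)=\sum_ma_mu^m$, and likewise for other sequences. Then $(\hat b,\hat x)=V(\hat a,uZ_l\hat x)$. For $|u|<1$ this has a unique solution, because each block of $V$ has norm at most one. Thus $\hat b=F_l(u)\hat a$ for a rational $\mathcal Y$-valued function $F_l$.

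Taking $\hat a=1$ gives $\|F_l(u)\|^2=1-(1-|u|^2)\|\hat x\|^2$. Therefore $F_l$ has no poles in the closed unit disc. It has norm one on the unit circle, first away from the finitely many poles of $\hat x$ and then everywhere by continuity.

To compute $F_l$, set $s=(1-u)/(1+u)$. The condition $\alpha-\beta=uZ_l(\alpha+\beta)$ becomes

$$y_k=\frac{sc_k}4h_k\quad(k\ne l),\qquad h_l=\frac{4s}{c_l}y_l. \tag{2}$$

So $F_l(u)$ is the value of $b$ that solves (1) and (2) with $a=1$. For $u=e^{i\omega}$ we have $s=-i\tan(\omega/2)$.

**Definition 2.** A cell has *delay* $\lambda$ and *dispersion* $C$ if

$$\bigl|\langle z_l,F_l(e^{i\omega})\rangle-e^{i\lambda\omega}\bigr|\le C\omega^2\quad\text{for all }l\text{ and all }|\omega|\le\pi.$$

The left side never exceeds $2$. If the inequality is known for $|\omega|\le\omega_0$, it therefore holds everywhere with constant $\max(C,2/\omega_0^2)$.

### 3.2 Reading Cells and Phase Cells

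**Lemma 2 (Reading cell).** Let $z_0,\dots,z_{K-1},\gamma$ be orthonormal and let $c_k=4/\sqrt{K-1}$. The cell has delay $\frac12\sqrt{K-1}$ and dispersion $O(K)$.

*Proof.* Put $r=\sqrt{K-1}$. Here $h_k=1+t-y_k$, so (2) gives $y_l=(1+t)/(1+rs)$ and $y_k=(1+t)s/(r+s)$ for $k\ne l$. Substituting into $(1+t)+\sum_ky_k=2$ yields

$$\langle z_l,F_l\rangle=y_l=\frac{2}{2+rs+rs\,\frac{1+rs}{1+s/r}}.$$

For $r|s|\le\frac14$ this is $1-rs+O(r^2|s|^2)$. Hence it is $e^{ir\omega/2}+O(r^2\omega^2)$ for $|\omega|\le1/(4r)$. ∎

This delay is half the standard adversary bound for search, as [11] would suggest. The next cell outputs only a phase. Its weights are chosen so that the delay is the same for every ballot.

**Lemma 3 (Phase cell).** Let $\mathcal Y=\mathbb C$ and let $z_0,\dots,z_{K-1}$ be any unit complex numbers. There are $\gamma$ and $c_k$ for which the cell has delay $0<\lambda\le\sqrt{K/2}$ and dispersion $O(K^3)$.

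*Proof.* Let $\gamma$ be the midpoint of a longest arc between consecutive points $z_k$ on the unit circle. Then $|\gamma-z_k|\ge2\sin(\pi/2K)\ge2/K$ for all $k$.

Put $S=\sqrt{8K}$ and $\mu=\sum_kc_kz_k$. Choose positive weights with sum $S$ that maximize $\sum_k\ln c_k-|\mu|^2/16$. A maximum exists because this function tends to $-\infty$ at the boundary. The Lagrange condition says that

$$\lambda:=\frac1{c_l}+\frac{S-\operatorname{Re}(\bar z_l\mu)}8 \tag{3}$$

does not depend on $l$. Multiplying by $c_l$ and summing over $l$ gives

$$\lambda=\frac KS+\frac{S^2-|\mu|^2}{8S}=\sqrt{\frac K2}-\frac{|\mu|^2}{8S}. \tag{4}$$

Since $|\mu|\le S$, we obtain $0<1/c_l\le\lambda\le\sqrt{K/2}$.

It remains to show that $\lambda$ is the delay. Put $\tilde y=(1-s^2)y_l$. By (2), $y_k=sc_kh_k/4+[k=l]\tilde y$ for every $k$, where $h_k=1+t-\bar z_k(b+t\gamma)$. Thus

$$\begin{aligned}
1-t&=\tilde y+\frac s4\sum_kc_kh_k,\\
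b-t\gamma&=z_l\tilde y+\frac s4\sum_kc_kz_kh_k,\\
z_l(1+t)-(b+t\gamma)&=\frac{4sz_l}{c_l(1-s^2)}\,\tilde y.
\end{aligned} \tag{5}$$

This is a linear system in $(b,t,\tilde y)$. At $s=0$ its solution is $(z_l,0,1)$. Its matrix there has bounded entries and determinant $\pm2(\gamma-z_l)$, so the inverse has norm $O(K)$. For $|s|\le\frac12$, the coefficients and constant terms differ from their values at $s=0$ by $O(\sqrt K|s|)$. Hence, for a small absolute constant $\epsilon_0$ and $|s|\le\epsilon_0K^{-3/2}$,

$$\tilde y=1+O(K^{3/2}|s|),\qquad h_k=1-\bar z_kz_l+O(K^{3/2}|s|).$$

From the second equation of (5), subtract the third equation and $z_l$ times the first:

$$2(b-z_l)=\frac s4\sum_kc_k(z_k-z_l)h_k-\frac{4sz_l\tilde y}{c_l(1-s^2)}.$$

We have $(z_k-z_l)(1-\bar z_kz_l)=-2z_l(1-\operatorname{Re}\bar z_lz_k)$. By (3), the right side is therefore $-4\lambda sz_l+O(K^2|s|^2)$. This gives $\bar z_lF_l(e^{i\omega})=e^{i\lambda\omega}+O(K^2\omega^2)$ for $|\omega|\le\epsilon_0K^{-3/2}$. The remark after Definition 2 finishes the proof. ∎

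### 3.3 Chaining the Cells

The state space of the chain is the direct sum of three kinds of parts:

- waiting slots $|{\rm in},m\rangle$, for $0\le m\le T$;
- memories $|j\rangle\otimes\mathcal Y^{\otimes(j-1)}\otimes\mathbb C^K$, for $1\le j\le N$;
- finished slots $|{\rm out},m\rangle\otimes\mathcal Y^{\otimes N}$, for $0\le m\le T$.

The slots lie on the reference branch. The memories lie on the other branch, with $j$ in the identity register and $\mathbb C^K$ as the candidate register. One replay therefore applies $Z_{k_j}$ to memory $j$ for all $j$ at once.

The initial state is $\sum_mg_m|{\rm in},m\rangle$. Here $g_m=\sqrt{2/L}\,\sin(\pi m/L)$ for $0\le m\le L$, and $g_m=0$ otherwise. Step $m=0,\dots,T$ is as follows.

1. **Replay:** If $m\ge1$, apply $O_v$.
2. **Propagation:** Feed the amplitude of $|{\rm in},m\rangle$ into cell $1$. Apply $V$ to cells $1,\dots,N$ in order, feeding each output into the next cell. Cell $j$ acts trivially on $\mathcal Y^{\otimes(j-1)}$.
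3. **Storage:** Place the output of cell $N$ in the slot $|{\rm out},m\rangle$.

That slot is empty beforehand. So items 2 and 3 form an isometry, which extends to a unitary independent of the ballots. The vectors $w_m$ stored in the finished slots satisfy

$$\sum_mw_mu^m=\hat g(u)\,F_{k_1}(u)\otimes\cdots\otimes F_{k_N}(u), \tag{6}$$

where for $m>T$ we define $w_m$ by letting the process continue.

**Lemma 4 (Delays add).** Let the cells have delay $\lambda>0$ and dispersion $C$. Put $D=\lceil N\lambda\rceil$ and $L=\lceil5\sqrt{(2NC+1)/\delta}\,\rceil$. For $T\ge D+L$, the final state is within squared distance $\delta$ of

$$\sum_mg_{m-D}|{\rm out},m\rangle\otimes z_{k_1}\otimes\cdots\otimes z_{k_N}.$$

*Proof.* Let $\mathbb E$ denote the average over $\omega\in[-\pi,\pi]$ with density $|\hat g(e^{i\omega})|^2/2\pi$. Since $|\omega|\le\frac\pi2|1-e^{i\omega}|$, Parseval's identity gives

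$$\mathbb E\,\omega^2\le\frac{\pi^2}4\sum_m|g_{m+1}-g_m|^2=\pi^2\sin^2\frac\pi{2L}\le\frac{25}{L^2}.$$

The target is supported on $m\le T$. By (6) and Parseval, its overlap with the final state is

$$\mathbb E\Bigl[e^{-iD\omega}\prod_j\langle z_{k_j},F_{k_j}(e^{i\omega})\rangle\Bigr].$$

Each factor has modulus at most one, so the product is within $NC\omega^2$ of $e^{iN\lambda\omega}$. As $|D-N\lambda|\le1$, the overlap has real part at least $1-(NC+\frac12)\mathbb E\,\omega^2$. Both states are unit vectors, so their squared distance is at most $25(2NC+1)/L^2\le\delta$. ∎

The same proof applies to unequal cells, with $N\lambda$ replaced by the sum of their delays.

## 4. Tallying the Votes

**Theorem 1 (Exact tally).** For all $N$, $K$ and $\delta$,

$$T_{\rm tally}\le\frac N2\sqrt{K-1}+O\bigl(\sqrt{NK/\delta}\bigr).$$

Moreover, if $N\to\infty$ and $\ln(1/\delta)=o(N)$, then $T_{\rm tally}\le(1+o(1))\frac N2\sqrt{K-1}$, uniformly in $K$.

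*Proof.* Apply Lemma 4 to reading cells. The vectors $z_{k_1}\otimes\cdots\otimes z_{k_N}$ are orthonormal, so they determine the ballots and hence the tally. This proves the first bound.

For the second, we may assume $\delta\le1/e$. Put $\epsilon=(2\ln(1/\delta)/N)^{1/5}=o(1)$ and $B=\lceil\epsilon^{-3}\rceil$. Split the voters into blocks of sizes between $B$ and $2B$. Read each block independently with error $\epsilon$, guessing arbitrarily after a failure outcome. This takes $\frac N2\sqrt{K-1}+O(\epsilon N\sqrt K)$ replays. By Hoeffding's inequality, at most $2\epsilon N$ guesses are wrong, except with probability $e^{-\epsilon^2N/B}\le\delta$.

One replay tests a guess in superposition. If at most $M$ of $N$ items are marked, all of them can be found with certainty in $O(\sqrt{NM})$ queries [19]. So $O(\sqrt\epsilon N)$ replays locate all wrong guesses. Exact search [4] corrects each with $O(\sqrt K)$ replays. The total overhead is $o(N\sqrt K)$. ∎

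These procedures end with the ballots in the workspace. Phase cells avoid this. They accumulate the tally in a phase, as in [2,3], while accessing the ballots through sign flips only.

**Theorem 2 (State-anonymous tally).** For all $N$, $K$ and $\delta$,

$$T_{\rm anon}\le N\sqrt{K/2}+O\bigl(\sqrt{NK^3/\delta}\bigr).$$

The procedure uses $O(K\log N+\log(1/\delta))$ qubits.

*Proof.* Prepare a tally register in the uniform superposition over $\theta\in\mathbb Z_{N+1}^{K-1}$. Controlled on $\theta$, run the chain of phase cells for $z_0=1$ and $z_k=e^{2\pi i\theta_k/(N+1)}$. Lemma 3 bounds the dispersion uniformly in $\theta$. All branches can therefore use the same $L$ and share the same $T=\lceil N\sqrt{K/2}\rceil+L$ replays.

The shift $D(\theta)$ of Lemma 4 does not depend on the ballots. Subtract it from the label of the finished slot, modulo $T+1$. The branches are orthogonal, so the state is now within squared distance $\delta$ of

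$$\sum_mg_m|{\rm out},m\rangle\otimes(N+1)^{-(K-1)/2}\sum_\theta e^{2\pi i\sum_{k\ge1}\theta_kn_k/(N+1)}|\theta\rangle.$$

An inverse Fourier transform maps this vector to $\tau_n=\sum_mg_m|{\rm out},m\rangle|n_1,\dots,n_{K-1}\rangle$. The whole space has dimension $(2T+2+NK)(N+1)^{K-1}$, which gives the qubit count. ∎

## 5. Examples

**Two candidates.** The reading cell has $F_l(u)=\frac12(z_0+z_1)+\frac u2(z_l-z_{1-l})$. Half of the weight passes at once, and the other half waits for one replay. This recovers the factor $\frac12$ of [7].

**Four candidates.** Grover search reads a ballot with exactly one replay, so voter-by-voter reading costs $N$ replays, or $2N$ with erasure. Theorem 1 has leading term $\frac{\sqrt3}2N\approx0.866N$. Running it forwards and backwards would cost $\sqrt3N\approx1.732N$, whereas Theorem 2 has leading term $\sqrt2N\approx1.414N$.

## 6. Complexity Analysis

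### 6.1 Progress per Replay

Place the ballots in superposition and write $\Psi=K^{-N/2}\sum_v|v\rangle\otimes\psi_v$. Let $|+\rangle=K^{-1/2}\sum_k|k\rangle$. The next lemma is a multiplicative adversary argument [20] in which we keep the exact constant.

**Lemma 5.** Let $0\preceq H\preceq I$ act on $\mathbb C^K$. Suppose that $H|+\rangle=0$ and that $\langle k|H^2|k\rangle-\langle k|H|k\rangle^2\le\rho^2$ for all $k$. Let $\mathbf H=\sum_jH_j$ act on the ballots. If $\|[\mathbf H\ge E]\Psi\|\ge\eta>0$ for some $0\le E\le N$, then

$$2\rho T\ge E-N^{1/3}\ln(2/\eta).$$

*Proof.* Fix $\nu>0$. The norm of $e^{\nu\mathbf H}$ applied to the joint state starts at $1$ and is unchanged by the $U_i$. A replay applies $Z_k$ to ballot $j$, controlled on the machine's registers being $|0,j,k\rangle$. It therefore multiplies the norm by at most $\max_k\|e^{\nu H}Z_ke^{-\nu H}\|$.

Write $e^{\nu H}Z_ke^{-\nu H}=I-2|p\rangle\langle q|$ with $p=e^{\nu H}|k\rangle$ and $q=e^{-\nu H}|k\rangle$. Then $\langle q,p\rangle=1$. If $p$ and $q$ are parallel, the operator is unitary. Otherwise it is the identity on the orthogonal complement of their span. On the span it has determinant $-1$ and squared Frobenius norm $4\|p\|^2\|q\|^2-2$. Its singular values there are thus $e^{\pm\kappa}$, where $\kappa\ge0$ and $\sinh^2\kappa=\|p\|^2\|q\|^2-1$.

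Let $\xi,\xi'$ be independent outcomes of measuring $H$ on $|k\rangle$. Since $|\xi-\xi'|\le1$,

$$\|p\|^2\|q\|^2-1=\mathbb E\,e^{2\nu(\xi-\xi')}-1=2\,\mathbb E\sinh^2\bigl(\nu(\xi-\xi')\bigr)\le4\rho^2\sinh^2\nu.$$

Hence $\kappa\le2\rho\sinh\nu$, and

$$\eta e^{\nu E}\le\|e^{\nu\mathbf H}\Psi\|\le e^{2\rho T\sinh\nu}.$$

Using $1-\nu^2/6\le\nu/\sinh\nu\le1$, we get $2\rho T\ge E-N\nu^2/6-\nu^{-1}\ln(1/\eta)$. Take $\nu=N^{-1/3}$. ∎

### 6.2 Exact Tallying

**Theorem 3 (Necessity for the tally).** Let $1\le q\le K-1$ be an integer with $\eta:=\sqrt{1-\delta}-\sqrt{q/K}>0$. Then

$$T_{\rm tally}\ge\frac K{2\sqrt{K-1}}\Bigl(\frac q{q+1}N-N^{1/3}\ln\frac2\eta\Bigr).$$

*Proof.* Take $H=I-|+\rangle\langle+|$, for which $\rho=\sqrt{K-1}/K$, and put $E=qN/(q+1)$. In the Fourier basis $|\hat y\rangle$ of the ballots, with $y\in\mathbb Z_K^N$, the operator $\mathbf H$ counts the nonzero entries of $y$. We use a counting bound known from the problem of summing oracle values [21,22], and include its proof.

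The tally determines $\sigma(v)=\sum_jk_j\bmod K$. Group the outcomes of the final measurement into projectors $Q_\sigma$ accordingly, assigning failure to $\sigma=0$. The projector $\Pi=\sum_v|v\rangle\langle v|\otimes Q_{\sigma(v)}$ satisfies $\|\Pi\Psi\|\ge\sqrt{1-\delta}$. It can be written as

$$\Pi=\frac1K\sum_{a=0}^{K-1}R^a\otimes U^{-a},\qquad R|v\rangle=e^{2\pi i\sigma(v)/K}|v\rangle,\qquad U=\sum_\sigma e^{2\pi i\sigma/K}Q_\sigma.$$

The operator $R$ shifts $y$ by $(1,\dots,1)$. Thus $\Pi$ preserves the subspace of each orbit of this shift. Also $\|\Pi(|\hat y\rangle\otimes\phi)\|=\|\phi\|/\sqrt K$ for every $\phi$.

The $K$ members of an orbit have $N$ zero entries in total. So at most $q$ of them have more than $N/(q+1)$ zeros, which is the condition $\mathbf H<E$. The Cauchy–Schwarz inequality within each orbit gives $\|\Pi[\mathbf H<E]\Psi\|\le\sqrt{q/K}$. Hence $\|[\mathbf H\ge E]\Psi\|\ge\eta$, and Lemma 5 applies. ∎

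**Corollary 1.** Let $N\to\infty$ and $\delta\to0$ with $\ln(1/\delta)=o(N)$. For arbitrary $K=K(N)\ge2$,

$$T_{\rm tally}=(1+o(1))\,\frac N2\sqrt{K-1}.$$

The same holds for fixed $K$ and fixed $\delta<1/K$.

*Proof.* Theorem 1 gives the upper bound. For the lower bound, pass to a subsequence on which $K$ is constant or tends to infinity. Apply Theorem 3 with $q=K-1$ in the first case and $q=\lfloor K/2\rfloor$ in the second. In both cases $\eta$ stays bounded away from zero. ∎

Theorem 1 recovers every ballot. So $\frac12\sqrt{K-1}$ is also the exact amortized cost of searching $K$ items for a unique marked one, when the instances can be queried in superposition.

### 6.3 State-Anonymous Tallying

**Theorem 4 (Cost of anonymity).** Fix $K$, and let $N\to\infty$ and $\delta\to0$. Then $T_{\rm anon}\ge(1-o(1))N\sqrt{K/2}$. If also $N\delta\to\infty$, then

$$T_{\rm anon}=(1+o(1))\,N\sqrt{K/2}.$$

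*Proof.* Let $|\zeta\rangle=K^{-1/2}\sum_ke^{2\pi ik/K}|k\rangle$, which is orthogonal to $|+\rangle$. Take

$$H=\tfrac12\bigl(I+|\zeta\rangle\langle\zeta|-|+\rangle\langle+|\bigr).$$

The diagonal entries of $H-\frac12I$ vanish, and those of its square equal $1/(2K)$. So Lemma 5 holds with $1/(2\rho)=\sqrt{K/2}$.

The state $\Psi$ is within distance $\sqrt\delta$ of $\Psi^*=K^{-N/2}\sum_v|v\rangle\otimes\tau_{n(v)}$. The $\tau_n$ are orthonormal, so the reduced state of $\Psi^*$ on the ballots has entries $K^{-N}[n(v)=n(v')]$. This matrix equals

$$\int(|z\rangle\langle z|)^{\otimes N}\,dz,\qquad|z\rangle=K^{-1/2}\sum_kz_k|k\rangle,$$

where the $z_k$ are independent uniform phases.

Fix $0<\epsilon<1$. The set of $z$ with $\langle z|H|z\rangle>1-\epsilon/2$ is open and contains the point $|z\rangle=|\zeta\rangle$. It therefore has a measure $p_0>0$ that depends only on $K$ and $\epsilon$. For such $z$, Markov's inequality applied to $N-\mathbf H$ shows that $\mathbf H\ge(1-\epsilon)N$ with probability at least $\frac12$ in the state $|z\rangle^{\otimes N}$. Consequently,

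$$\|[\mathbf H\ge(1-\epsilon)N]\Psi\|\ge\sqrt{p_0/2}-\sqrt\delta.$$

Lemma 5 gives $\liminf T_{\rm anon}/N\ge(1-\epsilon)\sqrt{K/2}$ for every $\epsilon$. The upper bound is Theorem 2. ∎

State anonymity therefore costs a factor $\sqrt{2K/(K-1)}$. This equals the uncomputation factor $2$ only for $K=2$, and it decreases to $\sqrt2$ as $K$ grows.

### 6.4 Identifying the Winner

Let $p_k=n_k/N$, and suppose that the largest share exceeds all others by at least $\Delta$. Encode the ballots as bits $X_{jk}=[k_j=k]$. A replay is a controlled phase query to these bits, which is equivalent to a standard query. We use two known results about a function $f$ with finite range on a set of bit strings.

- **Upper bound [8].** Suppose vectors $a_{X,i},b_{X,i}$ satisfy $\sum_{i:X_i\ne Y_i}\langle a_{X,i},b_{Y,i}\rangle=[f(X)\ne f(Y)]$ for all $X,Y$. If $\sum_i\|a_{X,i}\|^2$ and $\sum_i\|b_{X,i}\|^2$ are at most $W$ for all $X$, then $O(W)$ queries compute $f$ with error $\frac13$.
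- **Lower bound [23].** Take a nonempty biregular bipartite relation between inputs with different values of $f$. Let $\pi_{X,i}$ be the fraction of the partners of $X$ that differ from it at position $i$. If $\pi_{X,i}\pi_{Y,i}\le\epsilon$ whenever $X,Y$ are related and $X_i\ne Y_i$, then error $\frac13$ requires $\Omega(\epsilon^{-1/2})$ queries.

**Theorem 5 (Winner).** For $1/N\le\Delta\le1/10$, identifying the winner with error $\frac13$ takes $\Theta(W)$ replays, where $W=1/\Delta+\sqrt{K/\Delta}$.

*Proof of the upper bound.* Let $f(X)$ be the winner and $M_X\ge\Delta$ its share. We distinguish two inputs through the winner of the one whose winning share is larger, up to rounding.

Call $[i\Delta/2,(i+1)\Delta/2)$ a fine interval and $[2^i\Delta,2^{i+1}\Delta)$ a coarse interval, for integers $i\ge0$. Write $r_I$ for the right endpoint of $I$. For an input $Y$, let $\Lambda$ be the least number $2^i\Delta$ that is at least $2M_Y$, so that $\Lambda<4M_Y$. Let $\mathcal P_Y$ consist of the fine intervals from the one containing $M_Y$ up to $\Lambda$, followed by all coarse intervals above $\Lambda$. Give the first interval weight $w_Y(I)=\frac12$ and the others weight $1$.

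Let $\sigma(X,Y)$ be the weight of the member of $\mathcal P_Y$ that contains $M_X$, or $0$ if there is none. Comparing the fine intervals of $M_X$ and $M_Y$ shows that $\sigma(X,Y)+\sigma(Y,X)=1$.

Let $I\in\mathcal P_Y$ and $p=p_k(Y)$ with $k\ne f(Y)$. Then $r_I-p\ge\frac32|I|$. For fine $I$ this follows from $r_I>M_Y\ge p+\Delta$. For coarse $I$ it follows from $r_I=2|I|$ and $p\le|I|/2$. For $M\in I$, define the sequences

$$\phi_I(M)=\Bigl(\Bigl(\frac{r_I-M}{1.2|I|}\Bigr)^i\Bigr)_{i\ge0},\qquad\chi_I(p)=\frac1{r_I-p}\Bigl(\Bigl(\frac{1.2|I|}{r_I-p}\Bigr)^i\Bigr)_{i\ge0}.$$

Their norms are $O(1)$ and $O(1/(r_I-p))$, and their inner product is $1/(M-p)$. Set

$$A_{X,jk}=\frac{[k=f(X)]}{\sqrt N}\sum_{I\ni M_X}|I\rangle\otimes\phi_I(M_X)\otimes\bigl(X_{jk}/\sqrt{r_I},\ 1-X_{jk}\bigr),$$

$$B_{Y,jk}=\frac{[k\ne f(Y)]}{\sqrt N}\sum_{I\in\mathcal P_Y}w_Y(I)|I\rangle\otimes\chi_I(p_k(Y))\otimes\bigl(\sqrt{r_I}(1-Y_{jk}),\ -Y_{jk}\bigr).$$

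The last factors have inner product $X_{jk}-Y_{jk}$, which vanishes where the inputs agree. For $k=f(X)$, its average over $j$ is $M_X-p_k(Y)$. Hence

$$\sum_{jk:\,X_{jk}\ne Y_{jk}}\langle A_{X,jk},B_{Y,jk}\rangle=[f(X)\ne f(Y)]\,\sigma(X,Y).$$

At most two intervals contain $M_X$, and they satisfy $M_X<r_I$. So $\sum_{jk}\|A_{X,jk}\|^2=O(1)$.

Put $G_k=M_Y-p_k(Y)$, which is at least $\Delta$ for $k\ne f(Y)$. Then

$$\sum_{jk}\|B_{Y,jk}\|^2=O\Bigl(\sum_{k\ne f(Y)}\sum_{I\in\mathcal P_Y}\frac{r_I}{(r_I-p_k(Y))^2}\Bigr)=O\Bigl(\sum_{k\ne f(Y)}\Bigl(\frac{M_Y}{\Delta G_k}+\frac1\Delta\Bigr)\Bigr).$$

For the fine intervals we used $r_I<4M_Y$ and $\sum_{i\ge0}(G_k+i\Delta/2)^{-2}\le3/(\Delta G_k)$. The coarse intervals contribute a geometric series.

At most $2/M_Y$ candidates have $p_k(Y)>M_Y/2$, and all others have $M_Y/G_k\le2$. Thus $\sum_kM_Y/G_k\le2/\Delta+2K$, and the total is $O(W^2)$. The vectors $a=(\sqrt WA,\,B/\sqrt W)$ and $b=(B/\sqrt W,\,\sqrt WA)$ now satisfy the conditions of [8] with value $O(W)$.

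*Proof of the lower bound.* Let $d=\lceil\Delta N\rceil$, so that $d\le2\Delta N\le N/5$.

First use two candidates, with the winner receiving $\lceil(N+d)/2\rceil$ votes. Relate an election won by $0$ to one won by $1$ if the second arises only by moving voters from $0$ to $1$. At most $d+1$ voters move, so both fractions are $O(\Delta)$. This gives $\Omega(1/\Delta)$.

Next put $q=\lfloor(N-2d)/(3d)\rfloor$, which is at least $1$ and is $\Theta(1/\Delta)$. If $K-4<6q$, then $W=O(1/\Delta)$ and we are done. Otherwise let $2d$ fixed voters choose candidate $0$. Form $q$ fixed triples of groups, each group consisting of $d$ voters who vote alike. Spread the fewer than $3d$ remaining voters over candidates $1,2,3$, with at most $d$ each.

In inputs $X$, the $3q$ groups choose distinct candidates among the other $K-4$. This leaves $J=K-4-3q=\Omega(K)$ of them unused. A related input $Y$ arises by moving one whole triple to one of these unused candidates. The winners differ, and both margins are at least $d$ votes.

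Where $X_i=0$ and $Y_i=1$, we have $\pi_{X,i}=1/(qJ)$. Where $X_i=1$ and $Y_i=0$, we have $\pi_{X,i}=1/q$ and $\pi_{Y,i}=1/(J+2)$. This gives $\Omega(\sqrt{qJ})=\Omega(\sqrt{K/\Delta})$. ∎

Repeating the algorithm coherently, copying the majority answer and uncomputing takes $O(W\log(2/\delta))$ replays. The final state is then within squared distance $\delta$ of $|0\rangle|\text{winner}\rangle$.

## 7. Security Analysis

Theorem 2 bounds what an observer of all registers learns at the end. It needs no secret randomness, unlike the dephasing step of [1]. The remaining leakage can be removed entirely.

**Protocol variant (wait for the pulse).** In the procedure of Theorem 2, measure after every $T$ replays whether the state lies in the finished slots. If it does, apply the final operations. Otherwise continue the chain, reusing the slots, which are now empty.

**Theorem 6 (Perfect final-state anonymity).** The variant stops with probability one. With probability at least $1-\delta$ it stops at the first check and outputs the correct tally. The stopping time and the complete final state jointly depend on the ballots only through the tally.

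*Proof.* Finished slots never feed back into the chain, so a check does not change the evolution of the unfinished component. Also $w_0=0$. Up to a fixed constant, the unnormalized state on stopping at check $i$ is therefore

$$\sum_\theta\ \sum_{(i-1)T<m\le iT}w_m(\theta)\,|{\rm out},m-(i-1)T\rangle|\theta\rangle.$$

For phase cells the $F_k$ are scalars. By (6), $w_m(\theta)$ is the coefficient of $u^m$ in

$$\hat g(u)\prod_kF_k(u;\theta)^{n_k},$$

which depends only on the tally. Since $|F_k|=1$ on the unit circle, $\sum_m|w_m(\theta)|^2=1$. So the stopping probabilities sum to one. Finally, $\tau_n$ lies in the finished slots, and Theorem 2 gives the claim about the first check. ∎

Definition 1 also fixes the global phase of $\psi_v$, which is unobservable in a stand-alone run. For procedures that treat voters alike, dropping this requirement does not help.

**Proposition 1 (Global phases).** Let $N>K$ and $\delta<\frac12$. Suppose that $\langle\psi_{\pi v},\psi_{\pi v'}\rangle=\langle\psi_v,\psi_{v'}\rangle$ for all permutations $\pi$ of the voters. Suppose also that $|\langle\tau_{n(v)},\psi_v\rangle|^2\ge1-\delta$ for unit vectors $\tau_n=P_n\tau_n$. Then the $\tau_n$ can be rephased so that $\|\psi_v-\tau_{n(v)}\|^2\le18\delta$ for all $v$. In particular, the lower bound of Theorem 4 applies.

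*Proof.* Fix a tally $n$ and consider the $v$ with that tally. The maps $\psi_v\mapsto\psi_{\pi v}$ define a unitary representation of the symmetric group on the span of these vectors. It commutes with the average of $|\psi_v\rangle\langle\psi_v|$. The largest eigenvalue of this average is at least $1-\delta>\frac12$, so it is simple. Its unit eigenvector $\xi$ therefore transforms by the trivial or the sign character.

It follows that $|\langle\xi,\psi_v\rangle|^2$ is constant in $v$ and at least $1-\delta$. Since $N>K$, some transposition fixes $v$, which excludes the sign character. After rephasing $\xi$, we have $\langle\xi,\psi_v\rangle\ge\sqrt{1-\delta}$, and so $\|\psi_v-\xi\|\le\sqrt{2\delta}$, for all these $v$. Rephase $\tau_n$ to lie within $\sqrt{2\delta}$ of one $\psi_v$. It then lies within $3\sqrt{2\delta}$ of all of them. ∎

The symmetry hypothesis is needed. For $K=2$, the weights in Lemma 3 are $c_0=c_1=2$, and (4) gives $\lambda=1-|z_0+z_1|^2/8$. Using $-z_1$ in place of $z_1$ for half of the voters makes the total delay $3N/4$. The output then carries a global sign that depends on the ballots of that half.

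**Scope of the guarantee.** These statements concern the final state. The stored ballots and the state during the computation remain part of the trusted base. We make no claim about malicious machines, verifiability or coercion.

## 8. Discussion

Our results are consistent with the sampling lower bounds of [1], which apply only to procedures that use independent accepted outcomes. The gain comes from keeping the state coherent across replays. This demands much more coherence than the independent runs of [1], and we have not analyzed noise.

As in [1], the tally accesses the ballots only through the voting stage. A machine allowed to read its records directly could count them classically. We have optimized the number of replays and not the number of gates between them.

Three questions remain open:

1. What is the constant for anonymous tallying when voters may be treated unequally and the global phase is unrestricted?
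2. What is the cost of state anonymity when $K$ grows with $N$?
3. What is the optimal dependence of the winner problem on $\delta$?

## 9. Conclusion

With phase-flip ballots and vanishing error, the exact tally costs $\frac12\sqrt{K-1}$ replays per voter. A tally whose complete final state vector depends only on the counts costs $\sqrt{K/2}$ replays per voter. Both constants are optimal, and the same chain construction attains both. The winner alone costs $\Theta(1/\Delta+\sqrt{K/\Delta})$ replays.
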